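\documentclass[11pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\Ex}{\mathbf{Exact}}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathfrak X}
\newcommand{\LL}{\mathfrak L}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}

\title{Dirichlet improvability in arbitrary planar norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a norm $F$ on $\R^2$, let $\DI_F$ be the set of $F$-Dirichlet improvable numbers. Moshchevitin and Shulga described $\DI_F$ by patterns in continued fractions when $F$ is an $L_p$-norm. We give such a description for every norm, and we determine which patterns arise from strongly symmetric norms.

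We use it to answer two questions of Kleinbock and Rao for all norms. The set $\DI_F\setminus\BA$ has full Hausdorff dimension unless the unit ball is a parallelogram with a side parallel to an axis, in which case it equals $\Q$. For any two norms, $\DI_F\setminus\DI_{F'}$ is either empty or of full dimension in every interval, and we give the criterion that separates these cases. We also show that an irrational $\alpha$ is improvable for all strongly symmetric norms exactly when all limit points of $q_n\|q_n\alpha\|$ lie in $(0,1/2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical background}
By Dirichlet's theorem, for all $\alpha\in\R$ and $t\ge1$ some integer $1\le q\le t$ satisfies $\|q\alpha\|<1/t$. Let $\DI_\infty$ be the set of those $\alpha$ for which $1/t$ may be replaced by $c/t$, with some $c<1$, for all large $t$. Let $\BA$ be the set of badly approximable numbers, that is, of irrationals with bounded partial quotients. Davenport and Schmidt \cite{DS} proved the following.

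\smallskip
{\bf Theorem A.} {\it $\DI_\infty=\BA\cup\Q$.}

\subsection{Dirichlet improvability with respect to a norm}
The following setting comes from \cite{AD,KR1}. Let $F$ be a norm on $\R^2$ with closed unit ball $\B_F$. No symmetry is assumed. If $F(z_1,z_2)=F(|z_1|,|z_2|)$ and $F(1,0)=F(0,1)=1$, then $F$ is called {\it strongly symmetric}.

A lattice is {\it admissible} if it has no non-zero point in the interior of $\B_F$. The least determinant of an admissible lattice is denoted by $\Delta_F$, and the admissible lattices attaining it are {\it critical}. After rescaling they form a compact subset $\LL_F$ of the space $\X$ of unimodular lattices. Thus $\LL_F$ is the set on which the first minimum $\lambda_1(\cdot,\B_F)$ takes its largest value $\Delta_F^{-1/2}$. Put
$$
G_t=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix},\qquad \Lambda_\alpha(t)=G_t\{(q,p-q\alpha):p,q\in\Z\}.
$$
The words {\it orbit} and {\it invariant} in $\X$ refer to the group $\{G_t\}_{t>0}$. We write $\alpha\in\DI_F$, and call $\alpha$ {\it $F$-Dirichlet improvable}, if $\limsup_{t\to\infty}\lambda_1(\Lambda_\alpha(t),\B_F)<\Delta_F^{-1/2}$. For the $L_p$-norm we use the subscript $p$. A subset of $\R$ is {\it thick} if it has Hausdorff dimension $1$ in every open interval.

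Kleinbock and Rao \cite{KR1,KR2} obtained the next result. For strongly symmetric norms the statement about measure is due to Andersen and Duke \cite{AD}.

\smallskip
{\bf Theorem B.} {\it Every $\DI_F$ has measure zero and is winning. The set $\BA\setminus\DI_F$ has full dimension if some lattice of $\LL_F$ has a bounded orbit, and is empty otherwise.}
\smallskip

In \cite{KR2} they asked about the size of $\DI_2\setminus\BA$ and of the differences $\DI_F\setminus\DI_{F'}$. Moshchevitin and Shulga \cite{MS} characterized each $\DI_p$ by continued fractions and deduced the following.

\smallskip
{\bf Theorem C.} {\it The sets $\DI_p\setminus\BA$ for $1\le p<\infty$, and the sets $\DI_1\setminus\DI_2$ and $\DI_2\setminus\DI_1$, have full dimension. If $p\in\{1\}\cup[2,p_0)$ and $p'\in(2,p_0)$, where $p_0\approx2.57$ is Davis' constant, then $\DI_p\subset\DI_{p'}$.}
\smallskip

Their proofs rest on the explicit list of critical lattices of the $L_p$-balls \cite{GGM}. We solve the three problems considered in \cite{MS} for all norms.

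\smallskip
{\bf Problem I.} {\it Describe $\DI_F$ in terms of regular continued fractions.}
\smallskip

This is done in Theorems \ref{t:gen} and \ref{t:sym} of Section \ref{s:main}.

\smallskip
{\bf Problem II.} {\it How large is $\DI_F\setminus\BA$?}
\smallskip

Call $F$ {\it exceptional} if $\B_F$ is a parallelogram with a side parallel to a coordinate axis. Throughout, $\psi:\N\to(0,\infty)$ is a non-increasing function with $q^2\psi(q)\to0$, and
$$
\lambda=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}\in[2,\infty].
$$
Let $\Ex(\psi)$ be the set of irrationals $\alpha$ such that $|\alpha-p/q|<c\psi(q)$ has infinitely many solutions for $c=1$ and finitely many for each $c<1$. This set is disjoint from $\BA$ and has dimension $2/\lambda$, see \cite{Bu,BM}.

\begin{theorem}\label{t:bad}
If $F$ is exceptional, then $\DI_F\setminus\BA=\Q$. For every other norm the set $\DI_F\setminus\BA$ is thick, and $\hdim(\DI_F\cap\Ex(\psi))=2/\lambda$ for every $\psi$.
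\end{theorem}

{\bf Problem III.} {\it How large is $\DI_F\setminus\DI_{F'}$?}

\begin{theorem}\label{t:two}
For any norms $F$ and $F'$, the set $\DI_F\setminus\DI_{F'}$ is either empty or thick. It is thick if and only if some lattice of $\LL_{F'}$ has an orbit closure which is disjoint from $\LL_F$ and, in case $F$ is exceptional, compact.
\end{theorem}

Theorem \ref{t:fam} extends this to infinite families of norms. Theorem \ref{t:lp} works out the criterion for every pair of $L_p$-norms.

\subsection{Structure of the paper}
Section \ref{s:aux} fixes notation, and Section \ref{s:main} states the main results. Section \ref{s:comp} relates limit lattices to patterns, and Section \ref{s:geo} contains the geometry of critical lattices that we need. The classification is proved in Section \ref{s:class}. In Section \ref{s:dim} we deduce the results on dimension from a main lemma, which is proved in Section \ref{s:lemma}. Section \ref{s:lp} treats the $L_p$-norms.

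\section{Auxiliary remarks}\label{s:aux}

\subsection{Continued fractions and patterns}
For an irrational $\alpha=[a_0;a_1,a_2,\ldots]$ with convergents $p_n/q_n$, put $\xi_n=|p_n-q_n\alpha|$ and
$$
x_n=\frac{q_{n-1}}{q_n}=[0;a_n,\ldots,a_1],\qquad y_n=\frac{\xi_n}{\xi_{n-1}}=[0;a_{n+1},a_{n+2},\ldots].
$$
Perron's formulas read
\begin{equation}\label{perron}
q_n\xi_{n-1}=(1+x_ny_n)^{-1},\qquad q_n\xi_n=(a_{n+1}+x_n+y_{n+1})^{-1}.
\end{equation}
A {\it pattern} is a point $\pi=(x,y,\eps)$ of $\Pi=[0,1]^2\times\{\pm1\}$. It {\it occurs} in $\alpha$ if it is a limit point of $\pi_n(\alpha)=(x_n,y_n,(-1)^n)$. The set of patterns occurring in $\alpha$ is denoted by $L(\alpha)$.

For irrational $x=[0;b_0,b_{-1},\ldots]$ and $y=[0;b_1,b_2,\ldots]$, occurrence means that each word $b_{-k},\ldots,b_k$ appears infinitely often in $\alpha$, with $b_0$ in a position of the parity given by $\eps$. If $x$ or $y$ is rational, the corresponding half of the word is a finite expansion of this number, followed by a partial quotient tending to infinity.

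For a word $w$ in positive integers, let $|w|$ be its length and $\langle w\rangle$ its continuant. Let $I(w)$ be the interval of numbers $[0;w,\ldots]$. Continuants are unchanged by reversal, and we have the standard estimates
\begin{equation}\label{cont}
\begin{gathered}
\langle u\rangle\langle w\rangle\le\langle uw\rangle\le2\langle u\rangle\langle w\rangle,\qquad \langle w\rangle^2\ge2^{|w|-1},\\
\tfrac12\langle w\rangle^{-2}\le|I(w)|\le\langle w\rangle^{-2},\qquad |I(uw)|\le2|I(u)|\,|I(w)|.
\end{gathered}
\end{equation}

\subsection{Critical lattices}
We use a theorem of Minkowski, see \cite[\S V.8.3]{Ca}.

\smallskip
{\bf Theorem D.} {\it Every critical lattice has a basis $v_1,v_2$ with $F(v_1)=F(v_2)=F(v_1+v_2)=1$. Conversely, any two vectors with this property span an admissible lattice.}
\smallskip

Let $\mathcal H_F$ be the compact set of matrices $\Omega=(v_1\ v_2)$ whose columns have this property and for which $\det\Omega=\Delta_F$.

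For strongly symmetric $F$ we use other coordinates. A quadruple $\Theta=(g,s,t,r)$ with $s,t>0$, $0\le g\le s$ and $0\le r\le t$ is {\it inscribed} if the points
\begin{equation}\label{three}
P_1=(g,t+r),\qquad P_2=(s,t),\qquad P_3=(s+g,r)
\end{equation}
lie on $\partial\B_F$. Its {\it determinant} is $D=st+gt+sr$, and its {\it type} is $(x,y)=(g/s,r/t)$. Let $\mathcal C_F\subset[0,1]^2$ be the set of types of the inscribed quadruples of least determinant. Solving \eqref{three} gives
$$
\mathcal C_1=\{x+y=1\},\qquad \mathcal C_2=\{(1-x)(1-y)=3xy\}.
$$
Put $\mathfrak I=(1,2)\cup(p_0,\infty)$, and define $\varsigma_p\in(0,1)$ by $\varsigma_p^p+(1+\varsigma_p)^p=2$. The function $\varsigma_p$ decreases strictly from $\varsigma_1=1/2$, see \cite{MS}. In our notation, the computer-assisted theorem of \cite{GGM}, re-verified in \cite{MS}, reads as follows.

\smallskip
{\bf Theorem E.} {\it We have $\mathcal C_p=\{(0,1),(1,0)\}$ for $2<p<p_0$ and $\mathcal C_p=\{(\varsigma_p,\varsigma_p)\}$ for $p\in\mathfrak I$. For $p=p_0$ the set $\mathcal C_p$ consists of all three points.}
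\smallskip

We need Theorem E only for Theorem \ref{t:lp}, and to allow uncountably many $L_p$-norms in Theorem \ref{t:fam}.

\section{Main results and their corollaries}\label{s:main}

Let $m_F$ and $M_F$ be the minimum and the maximum of $F$ on the boundary of $[-1,1]^2$, and put $\kappa=M_F/m_F$. Let $\mathcal P_F$ be the set of patterns $(x,y,\eps)$ such that
\begin{equation}\label{pf}
\Omega\gamma=\begin{pmatrix}a&ax\\-\eps by&\eps b\end{pmatrix}
\end{equation}
for some $a,b>0$, some $\Omega\in\mathcal H_F$, and one of the finitely many $\gamma\in\mathrm{GL}_2(\Z)$ with entries of absolute value at most $2\kappa^2$.

\begin{theorem}\label{t:gen}
Let $F$ be any norm on $\R^2$.

{\rm({\bf a})} An irrational $\alpha$ lies outside $\DI_F$ if and only if a pattern from $\mathcal P_F$ occurs in $\alpha$.

{\rm({\bf b})} The set $\mathcal P_F$ is compact and has finite one-dimensional Hausdorff measure. It has finitely many points on each line $x=c$ or $y=c$, unless $F$ is exceptional and $c$ is rational.

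{\rm({\bf c})} If $F$ is exceptional, then $\DI_F\subset\BA\cup\Q$.
\end{theorem}

For strongly symmetric norms the criterion is simpler. Put $\mathcal T=\{(x,y):x,y>0,\ x+y\le1\}$.

\begin{theorem}\label{t:sym}
{\rm({\bf a})} Let $F$ be a strongly symmetric norm other than the supremum norm. Then $\mathcal C_F\subset\mathcal T\cup\{(0,1),(1,0)\}$. An irrational $\alpha$ lies outside $\DI_F$ if and only if one of the following holds.
\begin{enumerate}
\item There is $(x,y)\in\mathcal C_F\cap\mathcal T$ such that, along a sequence of indices $n\to\infty$,
$$a_n=1,\qquad [0;a_{n-1},\ldots,a_1]\to x,\qquad [0;a_{n+1},a_{n+2},\ldots]\to y.$$
\item The set $\mathcal C_F$ contains $(0,1)$ or $(1,0)$, and $\alpha$ contains words $A,2,B$ or $A,1,1,B$ with $\min(A,B)\to\infty$.
\end{enumerate}

{\rm({\bf b})} Every point of $\mathcal T\cup\{(0,1),(1,0)\}$ belongs to $\mathcal C_F$ for some such $F$.
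\end{theorem}

Substituting the sets $\mathcal C_p$ gives the classification of \cite{MS}. Part ({\bf b}) has the following consequence.

\begin{corollary}
An irrational $\alpha$ belongs to $\DI_F$ for every strongly symmetric norm $F$ if and only if
$$0<\liminf_{n\to\infty}q_n\|q_n\alpha\|\le\limsup_{n\to\infty}q_n\|q_n\alpha\|<\tfrac12.$$
\end{corollary}

\begin{proof}
By Theorem A, the first inequality says that $\alpha\in\DI_\infty$. Assume it. Then (2) fails, and $x_n,y_n$ are bounded away from zero. By \eqref{perron}, the last inequality fails exactly when the pairs $(x_n,y_{n+1})$ with $a_{n+1}=1$ have a limit point in $\mathcal T$. Now apply Theorem \ref{t:sym}.
\end{proof}

Our main metrical result prescribes the behaviour of $\alpha$ for many norms at once.

\begin{theorem}\label{t:fam}
Let $\mathcal F$ be a family of norms, all but countably many of which are $L_p$-norms, and let $\mathcal F'$ be any family of norms. Let $E$ be the set of irrationals which lie in $\DI_F$ for all $F\in\mathcal F$ and in $\DI_{F'}$ for no $F'\in\mathcal F'$. The following are equivalent.
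\begin{enumerate}
\item[(i)] $E$ is non-empty.
\item[(ii)] $E$ is thick.
\item[(iii)] There is a closed invariant set $K\subset\X$ which misses $\LL_F$ for all $F\in\mathcal F$, meets $\LL_{F'}$ for all $F'\in\mathcal F'$, and is compact if $\mathcal F$ contains an exceptional norm.
\end{enumerate}
If these hold and no norm of $\mathcal F$ is exceptional, then $\hdim(E\cap\Ex(\psi)\cap J)=2/\lambda$ for every $\psi$ and every open interval $J$.
\end{theorem}

\begin{corollary}
For every irrational $\alpha$, the set of $\beta$ with $\{p:\beta\in\DI_p\}=\{p:\alpha\in\DI_p\}$ is thick.
\end{corollary}

\begin{remark}
Some restriction on $\mathcal F$ is necessary. Let $\mathcal F$ consist of all norms with $\sqrt2\in\DI_F$, and let $\mathcal F'$ be empty. Every lattice is the only critical lattice of some hexagon \cite[\S V.8.4]{Ca}. So for $\alpha\in E$, every limit point of $\Lambda_\alpha(t)$ is one of $\Lambda_{\sqrt2}(t)$. Lemma \ref{l:comp} then gives $a_n=2$ for large $n$, and $E$ is countably infinite.
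\end{remark}

Finally we list the inclusions between the sets $\DI_p$. Given $p$ and $p'$, put $\varsigma=\varsigma_{p'}$ and consider the condition
\begin{itemize}
\item[$(*)$] $\varsigma\notin\DI_p$; or $p=\infty$ and $\varsigma\in\Q$; or $p=1$ and $2|(m+n\varsigma)(m-n-n\varsigma)|=1+2\varsigma$ for some coprime integers $m,n$.
\end{itemize}

\begin{theorem}\label{t:lp}
Let $p,p'\in[1,\infty]$ be distinct. Then $\DI_p\subset\DI_{p'}$ in the following three cases, and $\DI_p\setminus\DI_{p'}$ is thick in all other cases.

{\rm({\bf a})} $p'\in(2,p_0)$ and $p\notin\mathfrak I$.

{\rm({\bf b})} $p'\in\mathfrak I$ and $(*)$ holds.

{\rm({\bf c})} $p'=p_0$, $p\notin\mathfrak I$ and $(*)$ holds.
\end{theorem}

Thus for $1<p<\infty$ and $p'\in\mathfrak I\setminus\{p\}$, the inclusion is decided by a single number: it holds if and only if $\varsigma_{p'}\notin\DI_p$.

\section{The compactness argument}\label{s:comp}

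Let $\omega(\alpha)$ be the set of limit points of $\Lambda_\alpha(t)$ in $\X$ as $t\to\infty$. It is closed and invariant. It is well known to be compact for $\alpha\in\BA$, and to equal $\X$ for almost all $\alpha$. As in \cite{KR1,MS}, Mahler's compactness criterion gives
\begin{equation}\label{dani}
\alpha\notin\DI_F\iff\omega(\alpha)\cap\LL_F\ne\emptyset.
\end{equation}
For a pattern $\pi=(x,y,\eps)$ put
$$
M(\pi)=\frac1{\sqrt{1+xy}}\begin{pmatrix}1&x\\-\eps y&\eps\end{pmatrix},\qquad\Phi(\pi)=M(\pi)\Z^2\in\X.
$$
This is the classical cross-section of the flow, used for bounded orbits in \cite{KR2}. We keep its boundary points.

\begin{lemma}\label{l:comp}
Let $\alpha$ be irrational.

{\rm({\bf a})} $\Phi(L(\alpha))\subset\omega(\alpha)$.

{\rm({\bf b})} Let $\Lambda\in\omega(\alpha)$ have first minimum $\rho$ in the supremum norm. Then $\Lambda=G_t\Phi(\pi)$ with $\pi\in L(\alpha)$ and $\rho\le t\le1/\rho$.

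{\rm({\bf c})} If $\pi=(x,y,\eps)$ with $0<x,y<1$ and $\Phi(\pi)\in\omega(\alpha)$, then $\pi\in L(\alpha)$.
\end{lemma}

\begin{proof}
Put $t_n=\sqrt{q_n/\xi_{n-1}}$ and $\mathfrak z_n=(q_n,p_n-q_n\alpha)$. By \eqref{perron}, the columns of $M(\pi_n(\alpha))$ are $G_{t_n}\mathfrak z_n$ and $G_{t_n}\mathfrak z_{n-1}$. So $\Lambda_\alpha(t_n)=\Phi(\pi_n(\alpha))$, which gives ({\bf a}).

For $t_n\le\tau<t_{n+1}$, the supremum norm of $G_\tau\mathfrak z_n$ is at most $\max(t_n/\tau,\tau/t_{n+1})$. Hence one of these two ratios is at least the first minimum of $\Lambda_\alpha(\tau)$. Take $\Lambda_\alpha(\tau_k)\to\Lambda$ and pass to a subsequence to get ({\bf b}).

In ({\bf c}), there are bases $G_\tau(q,p-q\alpha)$, $G_\tau(q',p'-q'\alpha)$ of $\Lambda_\alpha(\tau)$ which converge to the columns of $M(\pi)$ along a sequence $\tau\to\infty$. Then $q\to\infty$, $q'/q\to x$ and $\zeta=-(p'-q'\alpha)/(p-q\alpha)\to1/y$. Eventually $q>q'>0$ and $\zeta>1$. Since $\alpha=(p\zeta+p')/(q\zeta+q')$, the fractions $p'/q'$ and $p/q$ are consecutive convergents \cite[Theorem 172]{HW}. The sign of $p-q\alpha$ gives the required parity.
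\end{proof}

Taking $\omega(\alpha)=\X$ in ({\bf b}), we see that every orbit meets $\Phi(\Pi)$.

\section{Geometry of critical lattices}\label{s:geo}

The first lemma is the known irreducibility of parallelograms, see \cite{KRS}.

\begin{lemma}\label{l:par}
If $\B_F$ is contained in a parallelogram of area $4\Delta_F$ centred at the origin, then it equals this parallelogram.
\end{lemma}

\begin{proof}
We may assume that the parallelogram is $[-1,1]^2$. For $0<t<1$, the lattice spanned by $(1,0)$ and $(t,1)$ is critical. Its only non-zero points in the square are $\pm(1,0)$, $\pm(t,1)$ and $\pm(t-1,1)$. By Theorem D they all lie in $\B_F$, so $\B_F$ is the square.
\end{proof}

For non-parallelograms, the next lemma is close to the transversality theorem of \cite{KR1}, which relies on Mahler's theory of irreducible domains. We give a direct proof for all norms. Inequalities of the type \eqref{star} also appear in Hales' work on the Reinhardt conjecture \cite{Ha}.

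\begin{lemma}\label{l:geo}
{\rm({\bf a})} The set $\mathcal H_F$ has finite one-dimensional Hausdorff measure.

{\rm({\bf b})} Let $\ell',\ell$ be lines through the origin. If infinitely many $\Omega\in\mathcal H_F$ map $\ell'$ to $\ell$, then $\ell'$ is rational and $\B_F$ is a parallelogram with a side parallel to $\ell$.
\end{lemma}

\begin{proof}
Let $\Omega=(v_1\ v_2)\in\mathcal H_F$ and $v_3=-v_1-v_2$. Suppose that $z=v_1+av_2+bv_3\in\partial\B_F$ with $|a|,|b|\le1$. We claim that $ab\le0$.

If $a\ge b>0$, then $z=(1-a)v_1-(a-b)v_3$ has norm at most $1-b$, which is impossible. The case $b\ge a>0$ is symmetric. Now let $a,b<0$, and take a linear form $f$ with $|f|\le F$ and $f(v_1)=1$. The numbers $f(v_2),f(v_3)$ have sum $-1$, so both are non-positive. Then $f(z)>1$, which is again impossible. The claim can be written as
\begin{equation}\label{star}
\det(v_2,z-v_1)\,\det(v_3,z-v_1)\ge0.
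\end{equation}
It also holds after cyclic permutations of the indices.

Let $\Omega_k\ne\Omega_k'$ be two sequences in $\mathcal H_F$ converging to $\Omega$. Put $h_k=\Omega_k'\Omega_k^{-1}$, and let $A\neq0$ be a limit point of $(h_k-\mathrm{Id})/\|h_k-\mathrm{Id}\|$. Since $\det h_k=1$, the trace of $A$ is zero. So the numbers $c_{ij}=\det(v_i,Av_j)$ satisfy $c_{ij}=c_{ji}$, as well as $c_{i1}+c_{i2}+c_{i3}=0$. Therefore
$$
\Delta_F^2\det A=c_{11}c_{22}-c_{12}^2=c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23}.
$$
Apply \eqref{star} to the three vectors of $\Omega_k$ and their images under $h_k$. In the limit, each product on the right is non-negative. Hence $\det A\ge0$. If $\det A=0$, then two of $c_{12},c_{13},c_{23}$ vanish, which means that $Av_i=0$ for some $i$.

({\bf a}) A non-zero symmetric matrix of trace zero has negative determinant, so $A_{12}\ne A_{21}$ for every such $A$. Consider the linear function $\phi(\Omega')=(\Omega'\Omega^{-1})_{12}-(\Omega'\Omega^{-1})_{21}$. It follows that $\|\Omega'-\Omega''\|\le C|\phi(\Omega')-\phi(\Omega'')|$ on some neighbourhood of $\Omega$ in $\mathcal H_F$. This neighbourhood is a Lipschitz image of a bounded subset of $\R$, and we conclude by compactness.

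({\bf b}) Let $\Omega$ be an accumulation point of the matrices in question. Take $\Omega_k=\Omega$, and take $\Omega_k'$ among these matrices. Then $h_k\ell=\ell$, so $A\ell\subset\ell$ and $\det A\le0$. Thus $A$ is nilpotent, and its only invariant line $\ell$ is spanned by some $v_i$. In particular $\ell'$ is rational.

Renumber cyclically and change coordinates so that $v_1=(1,0)\in\ell$ and $v_2=(0,1)$. Then $\Delta_F=1$. The point $h_kv_1\in\ell\cap\partial\B_F$ is close to $v_1$, so it equals $v_1$. Hence $h_kv_2=(\delta,1)$ with a small $\delta\ne0$. The line $z_2=1$ contains three boundary points $(0,1)$, $(1,1)$, $(\delta,1)$, so it supports $\B_F$. The lines $z_2=\pm1$ and two parallel supporting lines at $\pm v_1$ bound a parallelogram of area $4$. Lemma \ref{l:par} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:gen} and \ref{t:sym}}\label{s:class}

\begin{proof}[Proof of Theorem \ref{t:gen}]
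({\bf a}) If $\pi\in\mathcal P_F$, then the orbit of $\Phi(\pi)$ meets $\LL_F$, by \eqref{pf}. So the occurrence of $\pi$ implies $\alpha\notin\DI_F$.

Conversely, let $\Lambda=\Delta_F^{-1/2}\Omega\Z^2\in\omega(\alpha)$ with $\Omega\in\mathcal H_F$. Comparison with the supremum norm gives $m_F\le\Delta_F^{-1/2}\le M_F$. So $\rho\ge1/\kappa$ in Lemma \ref{l:comp}({\bf b}), and $\Lambda=G_t\Phi(\pi)$ with $\pi\in L(\alpha)$ and $1/\kappa\le t\le\kappa$. The matrices $(\Delta_F^{-1/2}\Omega)^{-1}$ and $G_tM(\pi)$ have entries of absolute value at most $\kappa$. Their product $\gamma\in\mathrm{GL}_2(\Z)$ shows that $\pi\in\mathcal P_F$.

({\bf b}) Fix $\gamma$ and $\eps$. In \eqref{pf}, the numbers $a,b$ are bounded above and satisfy $ab\ge\Delta_F/2$. So $(x,y)$ is a Lipschitz function of $\Omega$ on a compact subset of $\mathcal H_F$. If $x=c$, then $\Omega$ maps $\gamma(-c,1)^T$ to the vertical axis. If $y=c$, it maps $\gamma(1,c)^T$ to the horizontal axis. Now apply Lemma \ref{l:geo}.

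({\bf c}) Write $\B_F=\{su+tv:|s|,|t|\le1\}$ with $u$ on an axis. Every lattice of determinant $\Delta_F=|\det(u,v)|$ having $u$ as a primitive vector is critical. So the orbit of any unimodular lattice with a non-zero vector on this axis meets $\LL_F$. If $\alpha$ has unbounded partial quotients, then $L(\alpha)$ contains a pattern with $x=0$ and a pattern with $y=0$. Their lattices contain a vertical and a horizontal vector respectively, so $\alpha\notin\DI_F$.
\end{proof}

Let $\Lambda(x,y)$ be the unimodular lattice proportional to $\Z(x,-1-y)+\Z(1,1)$. Both $\Lambda(0,1)$ and $\Lambda(1,0)$ equal
$$\Lambda_0=2^{-1/2}\{(m,n)\in\Z^2:m\equiv n\bmod2\}.$$

\begin{proof}[Proof of Theorem \ref{t:sym}\,{\rm({\bf a})}]
Note that $F(z)<F(z')$ whenever $|z_1|<|z_1'|$ and $|z_2|<|z_2'|$. Let $v_1+v_2+v_3=0$ with $F(v_i)=1$. In each coordinate, one of the three absolute values is the sum of the other two. The two indices at which this happens can be chosen different, since otherwise one vector would be strictly the largest in both coordinates. So, after renumbering and reflections in the axes, $v_1=(g,-t-r)$ and $v_2=(s,t)$ with $g,s,t,r\ge0$.

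If $g>s$, then $r=0$, and we exchange $v_1$ and $v_2$. If $r>t$, then $g=0$, and we exchange $v_2$ and $v_3$. In this way we obtain an inscribed quadruple with $D=|\det(v_1,v_2)|$. By Theorem D, the least value of $D$ is $\Delta_F$. Moreover, the orbits meeting $\LL_F$ are exactly those of the lattices $\Lambda(x,y)$, $(x,y)\in\mathcal C_F$, and of their mirror images.

The segment $P_1P_3$ contains the point $\frac12(1+x+y)P_2$, so $x+y\le1$. Suppose that $(0,y)\in\mathcal C_F$ with $y<1$. Then $(s,\pm t)$ and $(s,r)$ are three collinear boundary points. So $\B_F\subset[-s,s]\times[-t-r,t+r]$, a rectangle of area $4\Delta_F$. By Lemma \ref{l:par}, $F$ is the supremum norm, which was excluded. The types $(x,0)$ with $x<1$ are ruled out in the same way.

For $(x,y)\in\mathcal T$, the orbits of $\Lambda(x,y)$ and its mirror image are those of $\Phi(x,\frac1{1+y},\pm1)$. By Lemma \ref{l:comp}, one of them lies in $\omega(\alpha)$ if and only if one of these two patterns occurs. This is condition (1).

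It remains to treat $\Lambda_0$. A basis $(a,-\eps by)$, $(ax,\eps b)$ of $\sqrt2\Lambda_0$ has integer entries and satisfies $ab+(ax)(by)=2$. Taking parity into account, we find that
\begin{equation}\label{check}
\Phi(x,y,\eps)\text{ lies on the orbit of }\Lambda_0\iff(x,y)\in\{(1,1),(\tfrac12,0),(0,\tfrac12)\}.
\end{equation}
One of these patterns occurs exactly when $\alpha$ contains the words in (2). Lemma \ref{l:comp} and \eqref{dani} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}\,{\rm({\bf b})}]
The line $x+y=1$ is covered by $\mathcal C_1$. By symmetry we may assume that $0<y\le x$ and $x+y<1$. Rescaling the axes preserves types, so we ignore the normalization of $F$.

If $u,v,u+v\in\partial\B_F$, then $|\det(u,v)|$ depends only on $v$. Indeed, the length of a chord parallel to $v$ is a concave function of its offset from the origin, and equals $2|v|$ at offset zero. So $u$ lies on the farthest such chord of length at least $|v|$. Now suppose that a continuous path of inscribed quadruples leads from type $(0,1)$ to type $(1,0)$. Then the points $P_1,P_2,P_3$ sweep the whole of $\partial\B_F$ in the first quadrant. Hence $\Delta_F$ is the minimum of $D$ along this path.

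In each case below we give the boundary of a convex polygon in the first quadrant as a broken line. We also give inscribed quadruples $\Theta_0,\Theta_1$ such that, for each $i$, their points $P_i$ lie on a common side. Then $(1-\theta)\Theta_0+\theta\Theta_1$ is inscribed for $0\le\theta\le1$. This segment extends, with constant $D$, to a path as above. At an end with $g=0$ we move to $r=t$, keeping $s$ and $t+r$ fixed. At an end with $r=0$ we move to $g=s$, keeping $t$ and $s+g$ fixed. The one remaining end is treated in Case 4. So it suffices to check that $D(\theta)$ is least at a quadruple of type $(x,y)$.

{\bf Case 1: $x\le1/3$.} Take the broken line $(0,1+y)$, $(1-x,1+y)$, $(1+x,1-y)$, $(1+x,0)$. Put $\Theta_0=(0,1+x,1-y,2y)$ and $\Theta_1=(2x,1-x,1+y,0)$. Then $D=(1+x)(1+y)-4xy\theta(1-\theta)$ is least at the quadruple $(x,1,1,y)$.

{\bf Case 2: $x\ge1/3$ and $y(1+5x)\le1-x^2$.} For $0<k\le1/(2+2x)$, put $b=2-k(3x-1)$ and $c=2-2k(1+x)$. Take the broken line $(0,2)$, $(1,b)$, $(2,c)$, $(2,0)$, with $\Theta_0=(0,2,c,2-c)$ and $\Theta_1=(1,1,b,0)$. Then $D=4-8kx\theta+2k(1+x)\theta^2$ is least at $\theta=2x/(1+x)$, where $g/s=x$. At this point $r/t$ varies continuously with $k$ from $0$ to $(1-x^2)/(1+5x)$. So it equals $y$ for some $k$.

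{\bf Case 3: $y(1+5x)\ge1-x^2$ and $y(4x-1)\le1-x$.} Put
$$
\beta=\frac1x-1,\quad\beta'=\frac1y-1,\quad m=\beta\beta'>1,\quad\rho=\frac{4\beta'+m+3}{4\beta+m+3},\quad a=\beta\rho,\quad b=\frac{\beta'}\rho.
$$
The hypotheses say that $(5-m)(\beta+2)\ge4$ and $2\beta+m\ge3$. The same inequalities then hold for $\beta'\ge\beta$. The products of $a-1$, $2-a$ and $1+m-2a$ with $4\beta+m+3$ are, respectively,
$$(m-1)(\beta+3),\qquad(5-m)(\beta+2)-4,\qquad(m-1)(2\beta+m-3).$$
The same identities hold for $b$ and $\beta'$. Hence $1<a,b\le2$ and $2a,2b\le1+ab$. These are the convexity conditions for the broken line $(0,2)$, $(1,b)$, $(a,1)$, $(2,0)$. Put $\Theta_0=(0,a,1,1)$ and $\Theta_1=(1,1,b,0)$. Then
$$D=2a(1-\theta)^2+(m+3)\theta(1-\theta)+2b\theta^2$$
has leading coefficient $1-(2-a)(2-b)>0$. It is stationary at $\theta/(1-\theta)=\rho$, where the type is $(x,y)$.

{\bf Case 4: $y(4x-1)\ge1-x$.} Put
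$$
\eta=\frac{1-x-y}{1-x+y},\qquad \rho=\frac{2y(1-x)}{1-x+y},\qquad c=2(\rho+\eta)\le1,\qquad\delta=\frac{c\eta}{\rho+2\eta}<\frac c2.
$$
Take the broken line $(0,2)$, $(2-c,c)$, $(2-2\delta,0)$, with $\Theta_0=(1-c,1,1,c)$ and $\Theta_1=(1-\delta,1-\delta,1+\delta,0)$. The quadruples $(1-c',1,1,c')$, $c\le c'\le1$, join $\Theta_0$ to type $(0,1)$ with constant $D$. On the segment, $D=2-2\delta(c\theta-(c-\delta)\theta^2)$ is least at $\theta=1-\rho/c$. There the quadruple is $(1-\eta-\rho,1-\eta,1+\eta,\rho)$, of type $(x,y)$.
\end{proof}

\section{The Hausdorff dimension of $\DI_F\setminus\BA$ and $\DI_F\setminus\DI_{F'}$}\label{s:dim}

Call a set $Z\subset\Pi$ {\it thin} if it is a countable union of compact sets, satisfies $\hdim Z\le1$, and meets each line $x=c$ or $y=c$ in an at most countable set. Countable unions of thin sets are thin, and so are relatively open subsets of thin sets.

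\begin{lemma}\label{l:main}
Let $Z$ be thin, and let $K\subset\X$ be a closed invariant set, possibly empty, with $\Phi(Z)\cap K=\emptyset$. Let $J$ be an open interval, and put
$$E(K,Z)=\{\alpha\in J\setminus\Q:\ K\subset\omega(\alpha),\ L(\alpha)\cap Z=\emptyset\}.$$

{\rm({\bf a})} For every $\psi$ we have $\hdim(E(K,Z)\cap\Ex(\psi))=2/\lambda$.

{\rm({\bf b})} If $K$ is compact, then $\hdim(E(K,Z)\cap\BA)=1$.
\end{lemma}

For $Z=\emptyset$, part ({\bf b}) is essentially known: see \cite{KR2} for a single orbit closure, and Einsiedler, Kleinbock and Rao \cite{EKR} in general. As in \cite{KR2,MS}, we insert sparse prescribed blocks into continued fractions. The difficulty is that the ends of these blocks may create patterns from $Z$.

\begin{proof}[Proof of Theorem \ref{t:fam}]
Clearly (ii) implies (i). If $\alpha\in E$, then $K=\omega(\alpha)$ satisfies (iii), by \eqref{dani} and Theorem \ref{t:gen}({\bf c}).

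Assume (iii). For non-exceptional $F$ put $Z_F=\mathcal P_F$. For exceptional $F$ let $Z_F$ be the part of $\mathcal P_F$ where $x,y\in\BA$. These sets are thin, by Theorem \ref{t:gen}({\bf b}) and because $\BA$ is a countable union of compact sets.

Let $p\notin\{1,2,\infty\}$. By Theorem E, each pattern of $\mathcal P_p$ comes from a basis of $\Lambda_0$ or of $\Lambda(\varsigma_p,\varsigma_p)$, up to a diagonal map. So $x$ and $y$ are both rational, or both equivalent to $\varsigma_p$ under $\mathrm{PGL}_2(\Z)$. Thus all these patterns lie on the countably many curves $y=f(x)$, $f\in\mathrm{PGL}_2(\Z)$, whose union is thin.

Hence some thin set contains $Z_F$ for all $F\in\mathcal F$. Remove the closed set $\Phi^{-1}(K)$ from it, and call the result $Z$. Since $K$ is invariant and misses each $\LL_F$, the set $Z$ still contains each $Z_F$.

If no norm of $\mathcal F$ is exceptional, then $E(K,Z)\subset E$, by Theorem \ref{t:gen}({\bf a}) and \eqref{dani}. Lemma \ref{l:main}({\bf a}) gives the last assertion of the theorem, and any $\psi$ with $\lambda=2$ gives (ii). Otherwise $K$ is compact. All patterns occurring in a badly approximable number have $x,y\in\BA$, so $E(K,Z)\cap\BA\subset E$. Now (ii) follows from Lemma \ref{l:main}({\bf b}).
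\end{proof}

\begin{proof}[Proof of Theorems \ref{t:bad} and \ref{t:two}]
Rational numbers lie in every $\DI_F$. Theorem \ref{t:bad} follows from Theorem \ref{t:gen}({\bf c}) and from Theorem \ref{t:fam} with $\mathcal F=\{F\}$, $\mathcal F'=\emptyset$ and $K=\emptyset$. Theorem \ref{t:two} is the case $\mathcal F=\{F\}$, $\mathcal F'=\{F'\}$, where $K$ may be replaced by the orbit closure of a point of $K\cap\LL_{F'}$.
\end{proof}

\section{Proof of Lemma \ref{l:main}}\label{s:lemma}

The upper bound $2/\lambda$ is the easy half of the Jarn\'{\i}k--Besicovitch theorem. So we assume $\lambda<\infty$ and prove the lower bounds. In case ({\bf b}) we put $\lambda=2$. Fix $s\in(0,1)$.

Let $\Sigma=(\N\cup\{\infty\})^\Z$, a compact metrizable space, with the shift $(\sigma w)_j=w_{j+1}$. For $w\in\Sigma$ put
$$\pi_j(w)=\bigl([0;w_j,w_{j-1},\ldots],\ [0;w_{j+1},w_{j+2},\ldots],\ (-1)^j\bigr),$$
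where each fraction stops before the first letter $\infty$. These maps are continuous. Call $w$ {\it safe} if $\pi_j(w)\notin Z$ for all $j\in\Z$.

Extend the sequence $a=(a_1,a_2,\ldots)$ of partial quotients of $\alpha$ to the left by letters $\infty$. Call the limit points of $\sigma^{2n}a$, $n\to\infty$, the {\it limit sequences} of $\alpha$. Then $L(\alpha)$ consists of the patterns $\pi_j(w)$ of the limit sequences $w$.

\subsection{A large set of safe sequences}
We construct a closed $\sigma$-invariant set $Y\subset\{1,\ldots,N\}^\Z$ of safe sequences, and an ergodic probability measure $\mu$ on $Y$ whose entropy $h$ satisfies
\begin{equation}\label{ent}
h>2s\chi,\qquad\text{where}\quad\chi=-\int\log[0;u_1,u_2,\ldots]\,d\mu(u).
\end{equation}
Avoidance of sets of small dimension goes back to Dolgopyat \cite{Do}. The counting below is of a kind used for subshifts by Miller \cite{Mi}.

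Put $\eta=(1-s)/2$ and $\theta=2^{-\eta}$, and take $N$ with $2/(N+1)\le(1-\theta)/2$. Two numbers with partial quotients at most $N$ and longest common prefix $v$ are at distance $\gg_N|I(v)|$; see \eqref{gap}. Consider the sequences $w\in\{1,\ldots,N\}^\Z$ for which the first two coordinates of $\pi_0(w)$ lie in a given square of side $r$. Apply the distance bound on both sides of the origin, and use \eqref{cont}. We see that all these sequences contain a common word $f$ with $|I(f)|\ll_Nr^2$.

Since $2-2\eta>1$, the projection of $Z$ to $[0,1]^2$ can be covered by squares with $\sum r_i^{2-2\eta}$ arbitrarily small. Declare the corresponding words, and all letters greater than $N$, {\it forbidden}. By \eqref{cont} we have $\theta^{1-|f|}\le|I(f)|^{-\eta}$. So we can arrange that
\begin{equation}\label{forb}
\sum_{f\text{ forbidden}}2|I(f)|\,\theta^{1-|f|}\le1-\theta.
\end{equation}
Let $Y$ be the set of sequences with no forbidden subword. They are all safe.

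Let $S_n$ be the sum of $|I(w)|$ over the words of length $n$ with no forbidden subword, so that $S_0=1$. A forbidden word created by appending one letter must be a suffix. Hence
$$S_n-S_{n+1}\le\sum_{f\text{ forbidden},\ |f|\le n+1}2|I(f)|\,S_{n+1-|f|}.$$
By induction and \eqref{forb} we get $S_{n+1}\ge\theta S_n$, and so $S_n\ge\theta^n$.

Let $S_m^Y$ be the same sum over the words of length $m$ that appear in $Y$. By compactness there is $r=r(m)$ with the following property. In a word with no forbidden subword, each subword of length $m$ at distance at least $r$ from both ends appears in $Y$. Therefore $\theta^{km+2r}\le2^{k+1}(S_m^Y)^k$ for all $k$, which gives $S_m^Y\ge\theta^m/2$.

The product of the numbers $[0;u_j,u_{j+1},\ldots]$ over $1\le j\le m$ is within a factor $2$ of $\langle u_1\ldots u_m\rangle^{-1}$. So the pressure of $2\log[0;u_1,u_2,\ldots]$ on $Y$ is at least $\log\theta$. The variational principle \cite[Corollary 9.10.1]{Wa} gives an ergodic $\mu$ with $h-2\chi>2\log\theta=-(1-s)\log2$. Since $2\chi\ge\log2$ by \eqref{cont}, we obtain \eqref{ent}.

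Write $[u_1\ldots u_n]$ for a cylinder in $Y$. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there is $Y_*\subset Y$ with $\mu(Y_*)\ge3/4$ on which
$$\tfrac1n\log\langle u_1\ldots u_n\rangle\to\chi,\qquad-\tfrac1n\log\mu[u_1\ldots u_n]\to h$$
uniformly. In particular,
\begin{equation}\label{frost}
\mu[u_1\ldots u_n]\ll\langle u_1\ldots u_n\rangle^{-2s}\qquad(u\in Y_*,\ n\ge0).
\end{equation}
Since $h>0$, the distributions of $(u_j)_{j\ge1}$ and of $(u_j)_{j\le0}$ have no atoms.

\subsection{Coding the set $K$}
In case ({\bf a}) we first need a safe way to insert a large letter. Only countably many numbers appear as a coordinate of a point of $Z$ whose other coordinate is rational. For $\mu$-almost every $u$, no pattern $\pi_j(u)$ has such a coordinate. Fix one such $u$, and let $w^\infty$ be obtained from it by replacing $u_1$ with $\infty$. Each pattern of $w^\infty$ has one rational coordinate and one coordinate inherited from $u$. So $w^\infty$ and $\sigma w^\infty$ are safe.

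Let $\Pi'$ consist of $\Phi^{-1}(K)$, of all patterns of sequences from $Y$, and, in case ({\bf a}), of all patterns of $w^\infty$ and $\sigma w^\infty$. This set is compact and misses $Z$. Put
$$W=\{w\in\Sigma:\pi_j(w)\in\Pi'\text{ for all }j\}.$$
Then $W\supset Y$ is a compact $\sigma^2$-invariant set of safe sequences.

We claim that every $\pi=(x,y,\eps)\in\Phi^{-1}(K)$ is a pattern of some $w\in W$. If $w_{j+1}\ne\infty$, then $\Phi(\pi_j(w))$ and $\Phi(\pi_{j+1}(w))$ lie on one orbit. Indeed, replacing the columns $z,z'$ of $M(\pi_j(w))$ by $w_{j+1}z+z'$ and $z$ gives a matrix $G_tM(\pi_{j+1}(w))$.

Write an expansion of $x$ to the left, and one of $y$ to the right, of a position of the correct parity. If an expansion terminates, continue it by $\infty$ and then by the corresponding half of $w^\infty$. Each pattern of the resulting sequence lies in $\Phi^{-1}(K)$ or is a pattern of $w^\infty$ or $\sigma w^\infty$. This proves the claim in case ({\bf a}).

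In case ({\bf b}), Mahler's criterion shows that $|z_1z_2|$ is bounded away from zero on the non-zero vectors of the lattices in $K$. So on $\Phi^{-1}(K)$ the coordinates $x,y$ are irrational and bounded away from zero. Thus no expansion terminates, and the letters of $W$ are bounded.

Every orbit in $K$ meets $\Phi(\Pi)$. So, by Lemma \ref{l:comp}({\bf a}), we have $K\subset\omega(\alpha)$ whenever all elements of $W$ are limit sequences of $\alpha$.

\subsection{Safe junctions}
Let $v|u$ be the sequence equal to $v$ at the indices $j\le0$ and to $u$ at the indices $j\ge1$. We construct a {\it closed} set $\mathcal R\subset W\times Y$ such that $v|u$ and $u|v$ are safe for all $(v,u)\in\mathcal R$, and
\begin{equation}\label{fibre}
\mu\{u:(v,u)\in\mathcal R\}\ge3/4\qquad\text{for every }v\in W.
\end{equation}

Fix $v\in W$ and $j\in\Z$. As $u$ runs over $Y$, the first coordinate of $\pi_j(v|u)$ takes finitely many values. So the condition $\pi_j(v|u)\in Z$ leaves countably many values for the second coordinate. If $j<0$ and one of $v_{j+1},\ldots,v_0$ is $\infty$, then $\pi_j(v|u)=\pi_j(v)\notin Z$. Otherwise each value of the second coordinate leaves finitely many choices of $(u_i)_{i\ge1}$. Hence $v|u$ is safe for $\mu$-almost every $u$. The symmetric argument applies to $u|v$.

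The set of pairs $(v,u)$ for which one of the two junctions is not safe is therefore a union of compact sets $\mathcal U_1,\mathcal U_2,\ldots$, all of whose fibres over $W$ are null. Each $\mathcal U_i$ has an open neighbourhood all of whose fibres have measure at most $2^{-i-2}$. Otherwise there would be points $v_k\to v$ such that the fibre of the $1/k$-neighbourhood of $\mathcal U_i$ over $v_k$ has larger measure. The upper limit of these fibres would have positive measure and lie in the fibre of $\mathcal U_i$ over $v$, a contradiction. Let $\mathcal R$ be the complement of the union of these neighbourhoods.

\subsection{The construction}
Choose $w^{(k)}\in W$, $k\ge0$, so that every element of $W$ is a limit point of the terms with even $k$. For odd $k$, take $w^{(k)}=w^\infty$ in case ({\bf a}) and any element of $Y$ in case ({\bf b}). Fix $a_0$ and a word $V_0$ of even length such that all numbers $[a_0;V_0,\ldots]$ lie in $J$. For $k\ge1$ put $V_k=w^{(k)}_{1-2k}\ldots w^{(k)}_{2k}$. For an even integer $n_k$, to be chosen below, put
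$$
Y_k=\{u\in Y_*:\ (\sigma^{2k-2}w^{(k-1)},u)\in\mathcal R,\ \ (\sigma^{-2k}w^{(k)},\sigma^{n_k}u)\in\mathcal R\}.
$$
By \eqref{fibre} and the invariance of $\mu$, we have $\mu(Y_k)\ge1/4$ whatever $n_k$ is. Let $\mathcal E$ be the set of numbers
$$\alpha=[a_0;V_0,U_1,V_1,U_2,V_2,\ldots],$$
where each $U_k$ is a word $u_1\ldots u_{n_k}$ with $u\in Y_k$, and the letters $\infty$ are replaced as follows.

For even $k$, each $\infty$ in $V_k$ is replaced by $k$. For odd $k$ in case ({\bf a}), the single $\infty$ in $V_k$ is replaced by any integer $a$ with
$$b(q)\le a\le(1+1/k)\,b(q)+1,\qquad b(q)=\frac1{q^2\psi(q)}.$$
Here $q$ is the continuant of all preceding letters. We call $a$ a {\it special} letter. It has at least $b(q)/k$ possible values. This way of prescribing the order of approximation follows Bugeaud \cite{Bu}.

Write $T_k=V_0U_1\ldots V_{k-1}$ and $Q_k=\exp(\chi n_k)$. We choose the $n_k$ successively so that the following hold as $k\to\infty$, uniformly in all choices of letters. The last two conditions concern case ({\bf a}) only.
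\begin{enumerate}
\item[(N1)] $\langle U_k\rangle=Q_k^{1+o(1)}$. The numbers $k$ and $\langle T_k\rangle$, and the product of $a+1$ over the non-special letters $a$ of $V_k$, are $Q_k^{o(1)}$.
\item[(N2)] $b(q)\ge a+2$ for these letters $a$ and all $q\ge\langle U_k\rangle$.
\item[(N3)] $1/\psi(q)\le Q_k^{\lambda+o(1)}$ for the continuant $q$ preceding the special letter of $V_k$.
\end{enumerate}
There are finitely many words $T_k$, so (N1) and (N2) only require $n_k$ to be large. For large $n_k$, the continuant in (N3) satisfies $q\le Q_k^{1+1/k}$. There are arbitrarily large $R$ with $1/\psi(R)\le R^{\lambda+1/k}$. Take such an $R$, and let $n_k$ be the largest even integer with $Q_k^{1+1/k}\le R$. Then (N3) follows from the monotonicity of $\psi$.

Let $\alpha\in\mathcal E$. The blocks have even lengths tending to infinity, and the replacements of $\infty$ tend to infinity. Since $\mathcal R$ is closed, each limit sequence of $\alpha$ either lies in $W$ or is an even shift of $v|u$ or $u|v$ with $(v,u)\in\mathcal R$. In both cases it is safe. Also, each element of $W$ is a limit sequence. Thus $\alpha\in E(K,Z)$.

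In case ({\bf b}), clearly $\alpha\in\BA$. In case ({\bf a}),
$$\frac{b(q_n)}{a_{n+1}+2}<\frac{|\alpha-p_n/q_n|}{\psi(q_n)}<\frac{b(q_n)}{a_{n+1}}.$$
When $a_{n+1}$ is special, the middle ratio is less than $1$ and tends to $1$. For all other large $n$ it exceeds $1$, by (N2) and because $b(q)\to\infty$. By Legendre's theorem and the monotonicity of $\psi$, only convergents need to be checked. So $\alpha\in\Ex(\psi)$.

\subsection{The dimension}
The set $\mathcal E$ is compact. Define a probability measure $\nu$ on it as follows. The word $U_k$ is drawn from $\mu(\,\cdot\mid Y_k)$, independently of the earlier letters. Each special letter is uniform among its allowed values. Write $\nu(w)$ for the measure of the set of numbers $[a_0;w,\ldots]$, and fix $0<d<2s/\lambda$.

Let $b=b(q)$ if $V_k$ has a special letter, and $b=1$ otherwise. Then $1\le b\le Q_k^{\lambda-2+o(1)}$. By \eqref{frost} and (N1),
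$$\nu(T_{k+1})\le Q_k^{-2s+o(1)}b^{-1},\qquad\langle T_{k+1}\rangle\le Q_k^{1+o(1)}b.$$
Since $2d-1\le d$, the product $\nu(T_{k+1})\langle T_{k+1}\rangle^{2d}$ is at most $Q_k^{\lambda d-2s+o(1)}$, so it is bounded. Using \eqref{frost} again, together with $d<s$, we obtain
\begin{equation}\label{mass}
\nu(w)\ll\langle w\rangle^{-2d}\qquad\text{for }w=T_ku_1\ldots u_m,\quad0\le m\le n_k.
\end{equation}
In particular, $\nu$ has no atoms.

Let $B$ be a closed interval with $\nu(B)>0$, and let $\alpha,\alpha'$ be the extreme points of $B\cap\mathcal E$. Let $w$ be their longest common prefix, and let $a\ne a'$ be their next letters. The letters after $a$ and $a'$ are either equal or both at most $N$. So the corresponding complete quotients differ by at least $|a-a'|-N/(N+1)$, and
\begin{equation}\label{gap}
|B|\ge|\alpha-\alpha'|\gg_N\frac{|a-a'|}{aa'\langle w\rangle^2}.
\end{equation}
If $a,a'$ belong to a block $U_k$, then \eqref{mass} and \eqref{gap} give $\nu(B)\le\nu(w)\ll|B|^d$.

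Otherwise $a,a'$ are special letters of some $V_k$. Put $q=\langle w\rangle$ and $b=b(q)$. Then $a,a'\le3b$, so \eqref{gap} gives $|a-a'|/b\ll|B|/\psi(q)$. By \eqref{frost}, (N1) and (N3),
$$
\nu(B)\le\nu(w)\min\Bigl(1,\frac{2k|a-a'|}b\Bigr)\ll Q_k^{-2s+o(1)}\Bigl(\frac{|B|}{\psi(q)}\Bigr)^d\le Q_k^{\lambda d-2s+o(1)}|B|^d\ll|B|^d.
$$
By the mass distribution principle, $\hdim\mathcal E\ge d$. Letting $d\to2s/\lambda$ and then $s\to1$ proves the lemma. \qed

\section{Proof of Theorem \ref{t:lp}}\label{s:lp}

By Theorem \ref{t:two}, we only have to decide when $\DI_p\subset\DI_{p'}$.

For $p'=\infty$ this never holds, by Theorem \ref{t:bad}. For $p'=2$, consider $\varsigma_2=[0;2,1,2,1,\ldots]$. Its only limit pair in Theorem \ref{t:sym} is $(\varsigma_2,\varsigma_2)$, so it is non-improvable only for $p=2$. For $p'=1$, consider a number whose expansion consists of blocks $1,1,3$ separated by longer and longer runs of twos. Its limit pairs are $(1/\sqrt2,1-1/\sqrt2)$ and one pair outside $\mathcal T$. So it is non-improvable only for $p=1$.

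Now let $p'\notin\{1,2,\infty\}$. For $p<\infty$, say that a lattice {\it reaches} $p$ if its orbit closure meets $\LL_p$. Say that it reaches $\infty$ if its orbit is unbounded. All lattices of $\LL_\infty$ have unbounded orbits, so by Theorem \ref{t:two} the inclusion holds if and only if every lattice of $\LL_{p'}$ reaches $p$. Reflections in the axes do not affect this property. By Theorem E, it suffices to prove the following two statements.

\smallskip
{\it The lattice $\Lambda_0$ reaches $p$ if and only if $p\notin\mathfrak I$.} Its orbit is closed and unbounded. It meets $\LL_p$ for $p=1$ and for $2\le p\le p_0$, because then $(0,1)\in\mathcal C_p$. By \eqref{check}, it contains no lattice $\Lambda(\varsigma,\varsigma)$ with $0<\varsigma<1/2$.

\smallskip
{\it The lattice $\Lambda=\Lambda(\varsigma,\varsigma)$, where $\varsigma=\varsigma_{p'}$, reaches $p$ if and only if $(*)$ holds.} Put $D=1+2\varsigma\in(1,2)$. Then
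$$
\Lambda=\{D^{-1/2}(m+n\varsigma,\ m-n-n\varsigma):m,n\in\Z\}=H\Lambda_\varsigma(1),\qquad H=D^{-1/2}\begin{pmatrix}D&1\\0&1\end{pmatrix}.
$$
As $t\to\infty$, the matrix $G_tHG_t^{-1}$ tends to a diagonal one. So the forward limit set of $\Lambda$ is $\omega(\varsigma)$. Exchanging the two coordinates preserves $\Lambda$ and $\LL_p$, and reverses the flow. Hence $\Lambda$ reaches $\infty$ if and only if $\varsigma\notin\BA$, which is $(*)$. It reaches $p<\infty$ if and only if $\varsigma\notin\DI_p$ or $G_t\Lambda\in\LL_p$ for some $t$.

The set $\LL_1$ consists of the lattices having $2^{-1/2}(1,1)$ or $2^{-1/2}(1,-1)$ as a primitive vector. So for $p=1$ the second alternative is the last clause of $(*)$. For $1<p<\infty$ we show that the second alternative forces the orbit of $\Lambda$ to be periodic. The orbit then lies in $\omega(\varsigma)$, and the first alternative holds too.

Let $p\ne2$. The orbit of $\Lambda$ does not contain $\Lambda_0$. So some $G_t\Lambda$ equals $\Lambda(\varsigma_p,\varsigma_p)$ or its mirror image. These lattices are also preserved by exchanging the coordinates, whence $G_t\Lambda=G_{1/t}\Lambda$. The primitive vectors of $\Lambda$ on the two diagonals have length ratio $D$, and $\varsigma_p\ne\varsigma$. So $t\ne1$, and the orbit is periodic.

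Let $p=2$. Then $G_t\Lambda$ is hexagonal. So a positive combination of $(m+n\varsigma)^2$ and $(m-n-n\varsigma)^2$ is an integral form $am^2+bmn+cn^2$ of discriminant $-3$. Comparing coefficients gives $b+2c=2a\varsigma(1+\varsigma)$, and therefore
$$(aD)^2=(a+b)^2+3.$$
If $D$ were rational, we would get $aD=2$, contrary to $1<D<2$. So $\varsigma$ is irrational and $\varsigma(1+\varsigma)$ is rational. The product of the coordinates on $\Lambda$ is proportional to the rational form $m^2-mn-\varsigma(1+\varsigma)n^2$, which does not represent zero. Such a form has an automorph of infinite order, so the orbit is periodic. \qed

\end{document}
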